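# A short proof that large $\theta_r$-girth forces large clique minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzidimitriou, Raymond, Sau and Thilikos proved that a graph of large minimum degree has a clique minor of order exponential in its $\theta_r$-girth. They also proved that the degree condition can be replaced by a loose connectivity condition. We derive both theorems from one observation about the subtrees of a breadth-first forest. The proof of the first theorem takes less than a page. It also improves the bound from $(d/r)^{\Omega(z/r)}$ to $d^{\Omega(z/r)}$, which is optimal up to the constant in the exponent.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. As in [2], the *degree* of a vertex is its number of distinct neighbours. We write $\delta(G)$ for the minimum degree of $G$ and $h(G)$ for the largest order of a clique minor of $G$. For a vertex set $Y$, let $N(Y)$ be the set of vertices outside $Y$ that have a neighbour in $Y$. Logarithms are binary.

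The graph $\theta_r$ consists of two vertices joined by $r$ parallel edges. A *$\theta_r$-model* in $G$ is a subgraph with a $\theta_r$-minor. A minimal model consists of two disjoint trees and $r$ edges between them. The *$\theta_r$-girth* of $G$ is the least number of edges in a $\theta_r$-model, or $\infty$ if there is none. For $r=2$ this is the usual girth.

A graph $G$ is *$(\alpha,\beta)$-loosely connected* if $\min(|A\setminus B|,|B\setminus A|)\le\alpha$ whenever $A\cup B=V(G)$, $|A\cap B|<\beta$, and no edge joins $A\setminus B$ to $B\setminus A$.

### Previous results

Thomassen [9] showed that minimum degree 3 and large girth force a large clique minor. Mader [7] proved that minimum degree $d\ge 3$ and girth at least $8k+3$ force a minor of minimum degree at least $d(d-1)^k$. Diestel and Rempel [3] and Kühn and Osthus [6] obtained better constants in the dependence on the girth.

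For general $r$, the best results I know of are the two main theorems of Chatzidimitriou, Raymond, Sau and Thilikos.

**Theorem A** ([2, Theorem 1.1]). *There is a constant $c>0$ such that, for all $r\ge2$, $d\ge3r$ and $z\ge2r$, every graph $G$ with minimum degree $d$ and $\theta_r$-girth at least $z$ satisfies*
$$h(G)\ \ge\ \frac{(d/r)^{cz/r}}{\sqrt{(z/r)\log d}}.$$

**Theorem B** ([2, Theorem 1.2]). *There is a constant $c>0$ such that, for all $r\ge2$, $\alpha\ge1$ and $z\ge168\,\alpha r\log r$, every connected, $(\alpha,2r-1)$-loosely connected graph $G$ with at least $z$ edges and $\theta_r$-girth at least $z$ satisfies*
$$h(G)\ \ge\ \frac{2^{cz/(r\alpha)}}{\sqrt{rz}}.$$

I know of no proof of these theorems other than the original one. Cames van Batenburg, Huynh, Joret and Raymond [1] later proved a related trichotomy with any planar graph in place of $\theta_r$, but it does not provide these bounds.

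### What is new

We give short proofs of Theorems A and B through the following explicit versions.

**Theorem 1.** *Let $d\ge r\ge2$ and $k\ge0$ be integers. Every graph with minimum degree at least $d$ and $\theta_r$-girth greater than $r(4k+1)$ has a minor of minimum degree at least*
$$\frac{d\,(d-r+1)^k}{r-1}.$$

**Theorem 2.** *Let $r\ge2$ and $\alpha,t\ge1$ be integers. Every connected, $(\alpha,2r-1)$-loosely connected graph with at least $16\alpha r$ edges and $\theta_r$-girth at least $16\alpha rt$ has a minor of minimum degree at least $2^t/(r-1)$.*

For $r=2$, Theorem 1 is Mader's result. For general $r$, it replaces the base $d/r$ in Theorem A by $d-r+1$, and it gives exponential growth as soon as $d\ge r+1$. The concluding section of [2] asks whether the bound on the clique minor can be improved. For Theorem A this gives a positive answer, and Section 4 shows that the new exponent has the right order for all $d\ge2r$.

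As in [7] and [2], we partition the graph into parts of small radius around a maximal scattered set, and contract the parts. The difficulty is to show that many edges leave each part. In [2] this is done by building a *distance-decomposition* of each part and bounding its width through a separate construction of small $\theta_r$-models. Theorem B further needs frontiers, ports, unimportant paths, and the construction of an edge-protrusion, which is then converted into a separation.

We need none of these structures. The easy bound on the number of edges between two parts [2, Lemma 4.6] holds equally for *two pieces of the breadth-first tree of a single part*. This lets us count the outgoing edges directly in that tree. In particular, we bypass the intermediate algorithmic statements [2, Theorems 3.1 and 3.2], which we neither use nor reprove.

Apart from elementary facts, we quote only the theorem of Kostochka [5] and Thomason [8], which is also used in [2]. It states that $h(H)\ge\xi\,\delta(H)/\sqrt{\log\delta(H)}$ whenever $\delta(H)\ge2$, where $\xi>0$ is an absolute constant. Since $h(H)\ge2$ whenever $H$ has an edge, there is an absolute constant $\varepsilon\in(0,\frac12]$ such that
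$$h(G)\ \ge\ \delta(H)^{\varepsilon}\qquad\text{for every graph $G$ and every minor $H$ of $G$.}\tag{1}$$

## 2. Minimum degree

### The forest

Let $G$ have $\theta_r$-girth greater than $r(4k+1)$. Call a vertex set $X$ *shallow* if $G[X]$ has a rooted spanning tree of height at most $2k$. Then:

> $(\ast)$ *Two disjoint shallow sets are joined by at most $r-1$ edges.*

Indeed, $r$ such edges, together with the tree paths from their ends to the two roots, would form a $\theta_r$-model with at most $r(4k+1)$ edges.

Let $S$ be a maximal set of vertices at pairwise distance greater than $2k$. The *depth* of a vertex is its distance from $S$. All depths are at most $2k$, by maximality, and the depths of adjacent vertices differ by at most 1. For each vertex outside $S$, choose a neighbour of smaller depth as its parent. This defines a spanning forest $F$ whose trees are rooted at the vertices of $S$.

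We identify subtrees with their vertex sets. **Every subtree of $F$ is shallow**, as we see by rooting it at its vertex of least depth.

Let $T$ be a tree of $F$, that is, a component. For $v\in T$, let $T_v$ be the subtree formed by $v$ and its descendants. An *exit* of $T$ is an edge of $G$ with exactly one end in $T$. We record two facts.

**(a)** *The end in $T$ of an exit has depth at least $k$.* If this depth is $i$, then the roots of the two trees joined by the exit are at distance at most $i+1+(i+1)$. Hence $2i+2>2k$.

**(b)** *If every tree of $F$ has at least $D$ exits, then $G$ has a minor of minimum degree at least $D/(r-1)$.* Contract every tree to a vertex and apply $(\ast)$.

### Proof of Theorem 1

Let $T$ be a tree of $F$, and let $v\in T$ be a vertex other than the root. By $(\ast)$, applied to the subtrees $T_v$ and $T\setminus T_v$, the vertex $v$ has at most $r-1$ neighbours in $T\setminus T_v$. Its only neighbours in $T_v$ are its children, since its other descendants are too deep. Hence at least $d-r+1\ge1$ neighbours of $v$ are children of $v$ or lie outside $T$.

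For each exit of $T$, attach a new leaf to its end in $T$. In the enlarged tree, the root has at least $d$ children, and every other old vertex has at least $d-r+1$ children. So the leaves are exactly the new vertices. By (a), they are all at distance at least $k+1$ from the root, so there are at least $d(d-r+1)^k$ of them. Thus $T$ has at least that many exits, and (b) completes the proof. $\square$

### Proof of Theorem A

Put $q=d-r+1$. We show, for all $d\ge r\ge2$ and $z>0$, that minimum degree at least $d$ and $\theta_r$-girth at least $z$ imply
$$h(G)\ \ge\ q^{\,\varepsilon z/(9r)}.\tag{2}$$
By (1), it suffices to find a minor of minimum degree at least $q^{z/(9r)}$. If $z\le9r$, take $G$ itself. Otherwise apply Theorem 1 with $k=\lceil z/(9r)\rceil$, which is allowed because $r(4k+1)<4z/9+5r<z$.

Finally, $q\ge d/r$, because $rq-d=(r-1)(d-r)\ge0$. The denominator in Theorem A is at least 1, so the theorem holds with $c=\varepsilon/9$. $\square$

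## 3. Loose connectivity

### Proof of Theorem 2

Let $G$ be as in the theorem. The definition of loose connectivity, with $A=Y\cup N(Y)$ and $B=V(G)\setminus Y$, gives:

> **(L)** *If $|Y|>\alpha$ and $|N(Y)|\le2r-2$, then at most $\alpha$ vertices lie outside $Y\cup N(Y)$.*

Put $k=(\alpha+1)t$. Then $r(4k+1)<16\alpha rt$, so we may use the forest $F$ of Section 2.

**Case 1: $F$ has at least two trees.** Since $G$ is connected, each tree has an exit. By (a), each tree therefore has more than $\alpha$ vertices.

Fix a tree $T$. For $v\in T$, let $f(v)$ be the number of exits of $T$ with an end in $T_v$. If $v$ has depth less than $k$, then by (a), $f(v)$ is the sum of the values of $f$ at the children of $v$. Starting at the root $v_0$, define a path $v_0v_1\dots v_k$ by always moving to a child with the *smallest positive* value of $f$. At each step, $f$ either stays the same or drops by a factor of at least 2.

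Suppose that $f(v_i)=f(v_j)$, where $j=i+\alpha+1\le k$. The subtree $Y=T_{v_i}\setminus T_{v_j}$ then meets no exit, and it contains the $\alpha+1$ vertices $v_i,\dots,v_{j-1}$. Every edge leaving $Y$ ends in $T_{v_j}$ or in $T\setminus T_{v_i}$, each of which is a subtree or empty. So $|N(Y)|\le2r-2$ by $(\ast)$. But any other tree of $F$ is disjoint from $Y\cup N(Y)$, which contradicts (L).

Hence $f$ drops by a factor of at least 2 in every $\alpha+1$ consecutive steps. So $T$ has $f(v_0)\ge2^t$ exits, and (b) gives the required minor.

**Case 2: $F$ is a single tree $T$.** We rule this out by showing that $G$ has fewer than $16\alpha r$ edges. Let $n=|V(G)|$.

*Step 1: $n\le3\alpha+2r$.* We may assume that $n>\alpha+1$. Let $v$ be a centroid of $T$, so that every component of $T-v$ has at most $n/2$ vertices. Call these components *branches*. We find a set $Y$ with
$$\alpha<|Y|\le\max(2\alpha,n/2)\qquad\text{and}\qquad|N(Y)|\le r-1.$$

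- If some branch has more than $\alpha$ vertices, let $Y$ be that branch, and apply $(\ast)$ to $Y$ and $T\setminus Y$.
- Otherwise, suppose that some component of $G-v$ has more than $\alpha$ vertices. Collect its branches one at a time, keeping their union $Y$ connected in $G$, until $|Y|>\alpha$. Then $|Y|\le2\alpha\le2k$, so $Y$ is shallow. Apply $(\ast)$ to $Y$ and the subtree $T\setminus Y$.
- Otherwise, collect components of $G-v$ until their union $Y$ has more than $\alpha$ vertices. Then $|Y|\le2\alpha$ and $N(Y)=\{v\}$.

Now (L) gives $n\le\max(2\alpha,n/2)+r+\alpha$, and hence $n\le3\alpha+2r$.

*Step 2: counting edges.* A minimal $\theta_r$-model in $G$ would have at most $n-2+r<16\alpha r$ edges, so $G$ has no $\theta_r$-minor. Any graph $H$ with no $\theta_r$-minor has at most $(r-1)|V(H)|$ edges. Indeed, all edges at the last vertex of a maximal path go to the rest of that path, so there are at most $r-1$ of them. Delete that vertex and use induction.

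We claim that there is a set $U$ of at most $8\alpha$ vertices such that every vertex outside $U$ has two distinct neighbours in $U$. If $n<2\alpha+2$, take $U=V(G)$. Otherwise choose disjoint sets $X_1,X_2$ of $\alpha+1$ vertices each. At most $2\alpha$ vertices lie outside $X_i\cup N(X_i)$: this follows from (L) if $|N(X_i)|\le2r-2$, and from Step 1 if not. So the set
$$U=V(G)\setminus\bigl(N(X_1)\cap N(X_2)\bigr)$$
has at most $2(3\alpha+1)\le8\alpha$ vertices. It contains $X_1$ and $X_2$, which proves the claim.

For each vertex outside $U$, fix two of its neighbours in $U$, and contract it into one of them, chosen uniformly and independently. Keep parallel edges. The two ends of any given edge are identified with probability at most $1/2$. Hence some minor of $G$ on $|U|$ vertices retains at least half of the edges of $G$. This minor has no $\theta_r$-minor, so
$$|E(G)|\le2(r-1)|U|<16\alpha r,$$
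a contradiction. $\square$

### Proof of Theorem B

Apply Theorem 2 with $t=\lfloor z/(16\alpha r)\rfloor\ge z/(32\alpha r)$. By (1), and since $\varepsilon\le\frac12$,
$$h(G)\ \ge\ \left(\frac{2^t}{r}\right)^{\varepsilon}\ \ge\ \frac{2^{\varepsilon z/(32\alpha r)}}{\sqrt r}.$$
So Theorem B holds with $c=\varepsilon/32$, even under the weaker hypothesis $z\ge16\alpha r$. $\square$

**Remark.** The idea that a long unbranched stretch is cut off by $2r-2$ edges comes from [2, Lemma 4.7], where it is applied to a distance-decomposition. The maximal-path argument in Step 2 appears in [2, Lemma 5.9]. The case of a single part, our Case 2, is not discussed in [2]. It is the only place where the lower bound on the number of edges is used, and the graph $K_2$ shows that some such bound is necessary.

## 4. Sharpness

This section is not needed for the proofs above. We use Erdős's deletion method [4] to show that the exponent in (2) has the right order.

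**Proposition 3.** *For all integers $d\ge r\ge2$ and $z\ge r$, there is a simple graph with minimum degree at least $d$, $\theta_r$-girth greater than $z$, and at most $d^{21z/r}$ vertices.*

*Proof.* Put $x=z/r\ge1$, $n=\lceil d^{20x}\rceil\le d^{21x}$ and $p=8d/n$. Since $d\ge r\ge2$, we have
$$z\le d^{2x},\qquad enp=8ed\le d^6,\qquad z^2p\le d^{-12x}.$$

Call a connected graph *bad* if it has $j$ vertices and $j+r-2$ edges for some $j$ with $2\le j\le z$. Every $\theta_r$-model with at most $z$ edges contains a bad subgraph. A bad graph consists of a spanning tree and $r-1$ further edges. By Cayley's formula, the expected number of bad subgraphs of the random graph $G(n,p)$ is therefore at most
$$\sum_{j=2}^{z}\binom nj j^{\,j-2}j^{\,2(r-1)}p^{\,j+r-2}
\ \le\ \sum_{j=2}^{z}(enp)^j(j^2p)^{r-2}
\ \le\ d^{\,2x+6rx-12x(r-2)}\ \le\ d^{14x}\ \le\ n.$$

The expected number of edges is $4d(n-1)\ge2dn$. So for some outcome, deleting one edge from each bad subgraph leaves at least $dn$ edges. Repeatedly deleting vertices of degree less than $d$ then leaves a nonempty graph with the required properties. $\square$

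If $d\ge2r$, then $d-r+1\ge d/2\ge\sqrt d$. Hence, for $d\ge2r$ and $z\ge r$, inequality (2) and Proposition 3 show that the least value of $h(G)$ over all graphs with minimum degree at least $d$ and $\theta_r$-girth at least $z$ is $d^{\Theta(z/r)}$, with absolute implied constants. For comparison, at $d=3r$ Theorem A gives $2^{\Omega(z/r)}$, whereas the true value is $r^{\Theta(z/r)}$.
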